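\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\triv}{\mathbf{1}}
\newcommand{\WF}{\mathrm{WF}}
\DeclareMathOperator{\Ad}{Ad}
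\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\car}{char}

\begin{document}

\title[Branching rules in arbitrary depth]{Branching rules for all irreducible representations of $\SL(2,F)$ in residual characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a local nonarchimedean field of residual characteristic two. We decompose every irreducible smooth representation of $\SL(2,F)$, including the exceptional supercuspidal ones, under a maximal compact subgroup. The decomposition is multiplicity-free, and is governed by the conductors of the quadratic twists of the adjoint of the Langlands parameter. We construct the components, decide which of them come from nilpotent orbits, and find the largest congruence subgroup on which the representation-theoretic local character expansion holds.
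\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a local nonarchimedean field with ring of integers $\RR$, maximal ideal $\PP=\varpi\RR$ and residue field of order $q$ and characteristic $p$. The branching rules of a smooth irreducible complex representation of a reductive group over $F$ describe its restriction to a maximal compact subgroup. For $G=\GL(2,F)$ and $\K=\GL(2,\RR)$ they go back to Casselman \cite{Cas} and Hansen \cite{Han}. For $G'=\SL(2,F)$ and $\K'=\SL(2,\RR)$ with $p$ odd, they were found by Nevins \cite{Nev05,Nev13}, who later interpreted them as a form of the local character expansion \cite{Nev24}.

For $p=2$, Karaganis and Nevins \cite{KN} settled the case of supercuspidal representations of depth zero. They attach irreducible representations $I(\zeta,u,\ell)$ of $\K'$ to nilpotent orbits, and predict that these account for all but a finite-dimensional part of any irreducible representation of $G'$. In arbitrary depth, Henniart and Vign\'eras \cite{HV} describe the restriction to a sufficiently small, unspecified, open subgroup. The representations of $\K'$ itself were classified for $\RR=\Z_2$ by Nobs and Wolfart \cite{NW}. For other dyadic rings they were studied by H\"as\"a and Stasinski \cite{HaSt}, and large families were constructed by Hassain and Singla \cite{HS} and by Hassain \cite{Has}.

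In this paper we obtain the branching rules of \emph{every} irreducible representation of $G'$ when $p=2$, whether $\car(F)$ is $0$ or $2$. All maximal compact subgroups of $G'$ are $G$-conjugate, so we consider only $\K'$.

Let $\pi$ be a nontrivial irreducible representation of $G'$, of depth $r$ and with Langlands parameter $\varphi$. Two invariants of $\pi$ enter the answer. The first is the set $W(\pi)\subset F^\times$ indexing the characters for which $\pi$ has a Whittaker model (Section~\ref{SS:reps}). We put $W_\ell(\pi)=\RR^\times\cap\varpi^\ell W(\pi)$. The second is the set
\begin{equation}\label{E:Xell}
\X_\ell(\pi)=\{\chi\colon\RR^\times\to\{\pm1\}\text{ a smooth character}\mid a(\chi)+a(\Ad\varphi\otimes\chi)\leq 2\ell+2\},
\end{equation}
where $a$ is the Artin conductor and $\Ad\varphi$ is the three-dimensional adjoint representation. Let $H_\ell(\pi)\subset\RR^\times$ be the common kernel of these characters.

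\begin{thm}[Theorems~\ref{T:branching} and~\ref{T:induced}]\label{T:1}
For each integer $\ell\geq r$ the set $\X_\ell(\pi)$ is a finite group, and
$$
\Res_{\K'}\pi=\pi^{\K'}\oplus\bigoplus_{\ell\geq r}\ \bigoplus_{u\in W_\ell(\pi)/H_\ell(\pi)}I(\pi,u,\ell).
$$
Here $\dim\pi^{\K'}\leq1$, and the $I(\pi,u,\ell)$ are irreducible, of depth $\ell$, and pairwise inequivalent. If $\ell>r$, then $I(\pi,u,\ell)$ has degree $(q^2-1)q^{\ell-1}/|\X_\ell(\pi)|$ and is induced from an explicit character.
\end{thm}

We compute the groups $\X_\ell(\pi)$ in Theorem~\ref{T:count}. For example, if $\pi$ is an exceptional supercuspidal representation, then its components of depth $\ell>r$ are indexed by
$$
\cS_k:=\RR^\times/(\RR^\times)^2(1+\PP^k),\qquad\text{where }k=\min\{2(\ell-r),\lceil\ell/2\rceil\}.
$$

The proof of Theorem~\ref{T:1} involves no double coset computations. An infinite-dimensional irreducible representation $\Pi$ of $G$ of depth at most $\ell$ has a unique generic $\K$-component $\Pi(\ell)$ of depth $\ell$ (Lemma~\ref{L:generic}). The problem is to find the characters whose twist fixes it, and we solve this with the following criterion.

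\begin{thm}[Theorem~\ref{T:key}]\label{T:2}
Let $\Pi_1,\Pi_2$ be infinite-dimensional irreducible representations of $G$ of depth at most $\ell$, whose central characters agree on $\RR^\times$. Then $\Pi_1(\ell)\cong\Pi_2(\ell)$ if and only if the Rankin--Selberg conductor satisfies $a(\Pi_1\times\Pi_2^\vee)\leq2\ell+2$.
\end{thm}

Our first application proves the prediction of \cite{KN} and identifies the finite-dimensional part exactly.

\begin{thm}[Theorem~\ref{T:nilpotent}]\label{T:3}
A component $I(\pi,u,\ell)$ is isomorphic to one of the representations $I(\zeta,u',\ell)$ of \cite{KN} if and only if $\ell>2r$.
\end{thm}

The second is a local character expansion. Let $\WF(\pi)$ be the set of nilpotent orbits indexed by $W(\pi)$. Let $\tau(\cO)$ be the representation of $\K'$ that \cite{KN} attach to an orbit $\cO$, and let $\tau(\pi)$ be the sum, without repetition, of the irreducible components of the $\tau(\cO)$ with $\cO\in\WF(\pi)$. Let $\nu(\pi)$ be the largest depth of a character of $F^\times$ that is constant on $W(\pi)$. Put $i(\pi)=1$ if all elements of $W(\pi)$ have odd valuation, and $i(\pi)=0$ otherwise.

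\begin{thm}[Theorem~\ref{T:LCE}]\label{T:4}
Let $n\geq1$. On the congruence subgroup $\K'_n$, the difference $\pi-\tau(\pi)$ is a multiple of the trivial representation if and only if $n>\max\{r,2\nu(\pi)-i(\pi)\}$. If $\car(F)=0$, the same holds for $\pi-\sum_{\cO\in\WF(\pi)}\tau(\cO)$ if and only if $n>\max\{r,4\val(2)-i(\pi)\}$.
\end{thm}

For supercuspidal representations of depth zero, these statements reduce to the main theorems of \cite{KN}. We also show that a linear relation among irreducible representations of $G'$ which holds near the identity, such as the expansion of \cite{HV}, holds on $\K'_n$ as soon as $n$ exceeds their depths (Corollary~\ref{C:relations}).

Every irreducible representation of $\K'$ occurs in an irreducible representation of $G'$, and Corollary~\ref{C:coincide} says when two of our components coincide. We do not count the representations of $\K'$ of each degree. It would be interesting to do so, and thereby to compute its representation zeta function.

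Section~\ref{S:2} collects the results we quote, and Section~\ref{S:3} describes the restriction from $G$ to $\K$ in the Kirillov model. We prove Theorem~\ref{T:2} in Section~\ref{S:4} and deduce the branching rules in Section~\ref{S:5}. The components are counted in Section~\ref{S:6} and constructed in Section~\ref{S:7}. Section~\ref{S:8} contains the proofs of Theorems~\ref{T:3} and~\ref{T:4}, and ends with an example over $\mathbb{Q}_2$.

\section{Notation and background}\label{S:2}

\subsection{The field and the groups}
From now on $p=2$, although the proofs in Sections~\ref{S:3}--\ref{S:7} do not use this. Put $\ff=\RR/\PP$, $\val(\varpi)=1$ and $e=\val(2)\leq\infty$. By \cite[Lemma 5.2]{KN}, the group $\cS_k$ has order $q^{\lfloor k/2\rfloor}$ for $1\leq k\leq2e$. For $k>2e$ it equals $\cS=\RR^\times/(\RR^\times)^2$, of order $2q^e$. Let $\psi$ be an additive character of $F$ that is trivial on $\PP$ but not on $\RR$. We extend characters of $\RR^\times$ to $F^\times$ by $\chi(\varpi)=1$ unless we say otherwise. We view characters of $F^\times$ as characters of $G$ through the determinant, and of the Weil group $\mathcal W$ through class field theory.

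For $H\subset G$ put $H'=H\cap G'$. Let $\K_n$ be the $n$th congruence subgroup of $\K$. Let $B_n\subset\K$ be the group of matrices that are \emph{upper} triangular modulo $\PP^n$, so that $B_0=\K$. Write
$$
n(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad N=n(F),\qquad N_j=n(\PP^j),\qquad \psi_y(n(x))=\psi(xy).
$$
An irreducible representation of $\K$ or $\K'$ has depth $\ell$ if $\ell\geq0$ is least such that the $(\ell+1)$st congruence subgroup acts trivially. For $\ell\geq1$, we identify $b\in M_2(\ff)$ with the character $g\mapsto\psi(\varpi^{-\ell}\Tr b(g-1))$ of $\K_\ell/\K_{\ell+1}$. This character is nontrivial on $N_\ell$ exactly when $b_{21}\neq0$. Two matrices give the same character of $\K'_\ell$ exactly when they differ by a scalar.

\subsection{Representations}\label{SS:reps}
Representations are smooth and complex. The letter $\Pi$ always denotes an infinite-dimensional irreducible representation of $G$. We have $\Pi^{\K_{\ell+1}}\neq0$ if and only if $\Pi$ has depth at most $\ell$. If $\Pi$ contains the character $b$ of $\K_\ell/\K_{\ell+1}$, then its depth is less than $\ell$ if $b$ is nilpotent, and equals $\ell$ otherwise \cite[\S12]{BH06}.

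We realize $\Pi$ in its Kirillov model. This is a space of functions $\xi$ on $F^\times$ on which
$$
\left(\Pi\begin{bmatrix}a&x\\0&1\end{bmatrix}\xi\right)(y)=\psi(xy)\xi(ay).
$$
Evaluation at $y$ spans the space of linear forms that transform under $N$ by $\psi_y$.

We use the following facts from \cite{LL} and \cite[\S\S2--4]{HV}. Each nontrivial irreducible representation $\pi$ of $G'$ is a summand of some $\Pi$, called a \emph{lift} of $\pi$, which is unique up to twist. The restriction $\Res_{G'}\Pi$ is a multiplicity-free sum of $G$-conjugates of $\pi$. The group $\X(\Pi)=\{\chi\mid\Pi\otimes\chi\cong\Pi\}$ has order at most four and exponent at most two. It consists of the characters trivial on the stabilizer of $\pi$ in $G$.

Let $W(\pi)$ be the set of $y\in F^\times$ for which evaluation at $y$ is nonzero on $\pi$. By uniqueness of Whittaker functionals, the sets attached to the different summands of $\Pi$ partition $F^\times$. Hence $W(\pi)$ is a coset of the common kernel of $\X(\Pi)$, and $\pi$ consists of the functions in $\Pi$ supported on $W(\pi)$.

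The Moy--Prasad depth $r$ of $\pi$ is the least depth of a lift. Indeed, no lift has smaller depth, since its summands are conjugate. Conversely, the Moy--Prasad group $G_{x,r+}$ acts on $\Pi^{G'_{x,r+}}$ through the determinant, so if this space is nonzero then a twist of $\Pi$ has a $G_{x,r+}$-fixed vector. We call a lift of depth $r$ \emph{minimal}.

\subsection{Conductors}
A representation of $\mathcal W$ is canonically a direct sum of subrepresentations, each having a single \emph{slope} (or break) for the upper ramification filtration $(\mathcal W^x)$. Its Swan conductor $\sw$ is the sum of its slopes, with multiplicity. For a character this is the depth.

Let $\sigma$ be the two-dimensional representation of $\mathcal W$ underlying the Langlands parameter of $\Pi$. Its largest slope is the depth of $\Pi$. The Langlands correspondence preserves $L$- and $\varepsilon$-factors of pairs \cite{LRS,HT,Hen}. So if $L(s,\Pi_1\times\Pi_2^\vee)=Q(q^{-s})^{-1}$, then
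\begin{equation}\label{E:artinswan}
a(\Pi_1\times\Pi_2^\vee)=\sw(\sigma_1\otimes\sigma_2^\vee)+4-\deg Q.
\end{equation}
If $\Pi$ lifts $\pi$, the sum in \eqref{E:Xell} equals $a(\Pi\times(\Pi\otimes\chi)^\vee)$. Finally, if $\Pi$ is minimal of depth $r$, then
\begin{equation}\label{E:2r}
\sw(\sigma\otimes\sigma^\vee)=2r.
\end{equation}
This is clear if $\sigma$ is reducible. Otherwise it is a case of the conductor formula \cite[Theorem 6.5]{BHK}; for $r\notin\Z$ see also \cite{BH19}.

\section{Restriction to $\K$}\label{S:3}

The decomposition in this section is essentially that of \cite{Cas,Han}. We derive it in the Kirillov model, because we shall need particular vectors.

For $\ell\geq0$ put $\Omega_\ell=\varpi^{-\ell}\RR^\times/(1+\PP^{\ell+1})$. The $\psi_y$ with $y\in\Omega_\ell$ are the characters of $N_0/N_{\ell+1}$ that are nontrivial on $N_\ell$. If $V$ is a representation of $\K/\K_{\ell+1}$ or $\K'/\K'_{\ell+1}$, let $V_{\rm gen}$ be the sum of the corresponding eigenspaces. Let $e_y$ be the characteristic function of $y(1+\PP^{\ell+1})=y+\PP$.

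\begin{lem}\label{L:generic}
Suppose $\Pi$ has depth at most $\ell$. The functions in $\Pi^{\K_{\ell+1}}$ are supported in $\PP^{-\ell}$. For $y\in\Omega_\ell$, the $\psi_y$-eigenspace of $N_0$ in $\Pi^{\K_{\ell+1}}$ is $\C e_y$. The $e_y$ generate an irreducible representation $\Pi(\ell)$ of $\K$, which is the only constituent $V$ of $\Pi^{\K_{\ell+1}}$ with $V_{\rm gen}\neq0$.
\end{lem}

\begin{proof}
A function is fixed by $N_{\ell+1}$ exactly when it is supported in $\PP^{-\ell}$. Projection to the $\psi_y$-eigenspace is multiplication by $e_y$. Invariance under $\diag(1+\PP^{\ell+1},1)$ thus shows that the eigenspace lies in $\C e_y$.

Take $0\neq\xi\in\Pi^{\K_{\ell+1}}$, and let $j-\ell$ be the least valuation on its support, so that $j\geq0$. Then $\xi'=\Pi(\diag(\varpi^j,1))\xi$ is fixed by the lower triangular matrices in $\K_{\ell+1}$. The least valuation on its support is $-\ell$, so it is also fixed by $N_{\ell+1}$, and hence by $\K_{\ell+1}$. Projecting $\xi'$ shows that some $e_y$ is fixed by $\K_{\ell+1}$. The group $\diag(\RR^\times,1)$ permutes the $e_y$ transitively, so they all are. The last assertion follows because the eigenspaces are lines.
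\end{proof}

\begin{lem}\label{L:K}
Let $\Pi$ have depth $r$.
\begin{enumerate}
\item If $\ell>r$, the characters of $\K_\ell$ in $\Pi(\ell)$ are the $q^2-1$ nonzero nilpotent matrices, each with multiplicity $q^{\ell-1}$. Thus $\Pi(\ell)$ has degree $D_\ell:=(q^2-1)q^{\ell-1}$.
\item If $\Pi$ is minimal and $r\in\Z_{>0}$, no character of $\K_r$ in $\Pi(r)$ is the sum of a scalar and a nilpotent matrix.
\item If $\Pi$ is minimal, then $\Res_\K\Pi=\Pi^{\K'}\oplus\bigoplus_{\ell\geq r}\Pi(\ell)$. The first summand is a line if $\Pi$ is a twist of an unramified principal series, and is zero otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the characters are nonzero and nilpotent, so they form one conjugacy class and have a common multiplicity. The $q(q-1)$ of them with $b_{21}\neq0$ make up $\Pi(\ell)_{\rm gen}$, which has dimension $(q-1)q^\ell$.

A scalar matrix is the restriction to $\K_\ell$ of a character of $G$. So if a character of $\K_\ell/\K_{\ell+1}$ in $\Pi$ is scalar plus nilpotent, then a twist of $\Pi$ has depth less than $\ell$. For minimal $\Pi$ this forces $\ell>r$, and the scalar is then zero. This proves (2). It also shows that a constituent of depth $\ell\geq1$ contains a nonscalar $b$. Some conjugate of $b$ has $b_{21}\neq0$, so the constituent is $\Pi(\ell)$. The nongeneric irreducible representations of $\GL(2,\ff)$ factor through the determinant. If one occurs, then a twist of $\Pi$ is spherical, and $\Pi^{\K'}$ is a line by the Iwasawa decomposition.
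\end{proof}

When $\Pi$ is minimal and $r\in\Z$, the lowest term $\Pi(r)$ is well known \cite{Cas,Han}. For supercuspidal $\Pi$ it is the inducing type, of degree $(q-1)q^r$. If $\Pi$ is induced from $\chi_1\otimes\chi_2$ with $\chi_1/\chi_2$ ramified, it is $\Ind_{B_{r+1}}^\K(\chi_1\otimes\chi_2)$. Otherwise it is a twist of the Steinberg representation of $\GL(2,\ff)$.

\section{Intertwining of the generic components}\label{S:4}

In this section $\Pi_1$ and $\Pi_2$ have depth at most $\ell$, and their central characters agree on $\RR^\times$. An unramified twist changes neither conductors nor restrictions to $\K$, so we assume that the central characters are equal. Put
$$
T=q^{-s},\qquad Q(T)=L(s,\Pi_1\times\Pi_2^\vee)^{-1},\qquad a=a(\Pi_1\times\Pi_2^\vee),\qquad \mathsf s=\sw(\sigma_1\otimes\sigma_2^\vee).
$$
We shall insert the vectors $e_y$, which are often called Howe vectors, into the Rankin--Selberg functional equation. Similar test vectors were used to compute local factors of pairs in \cite{PS,KM}. Here we argue from the local factors to the representations of $\K$.

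Realize $\Pi_1$ in its Kirillov model for $\psi$, and $\Pi_2^\vee$ in that for $\psi^{-1}$. Then $V=\Pi_1(\ell)\otimes\Pi_2^\vee(\ell)$ is a space of functions on $F^\times\times F^\times$. By the uniqueness in Lemma~\ref{L:generic}, $\Pi_2^\vee(\ell)$ is dual to $\Pi_2(\ell)$. Give each factor the $\K$-invariant inner product for which the $e_y$ are orthonormal, so that $\xi(y)=\langle\xi,e_y\rangle$ for $y\in\Omega_\ell$. Set
$$
t_0=\sum_{y\in\Omega_\ell}e_y\otimes e_y,\qquad \lambda_k(t)=\int_{\val(y)=k}t(y,y)\,d^\times y\quad(t\in V).
$$
Then $\lambda_k=0$ for $k<-\ell$, and we normalize the measure so that $\lambda_{-\ell}(t)=\langle t,t_0\rangle$. The vector $t_0$ is fixed by $N_0$, by $\diag(\RR^\times,1)$, by the centre of $\K$ and by $\K_{\ell+1}$. It is therefore fixed by $B_{\ell+1}$.

Let $\Phi\in C_c^\infty(F^2)$ be invariant under scaling by $\RR^\times$. By the Iwasawa decomposition, the Rankin--Selberg integral $\int_{N\backslash G}(gt)(1,1)\,\Phi((0,1)g)\,|\det g|^s\,dg$ is the Laurent series
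\begin{equation}\label{E:series}
\Psi(T;t,\Phi)=\sum_{k\geq-\ell}\ \sum_{j\in\Z}q^kT^{k+2j}\int_\K\lambda_k(gt)\,\Phi(\varpi^jg_{21},\varpi^jg_{22})\,dg.
\end{equation}
Let $\Phi^*(x,y)=\int\Phi(u,v)\psi(xv-yu)\,du\,dv$. By \cite[\S14]{Jac} or \cite[Theorem 2.7]{JPSS}, the product $Q(T)\Psi(T;t,\Phi)$ is a Laurent polynomial, and there is a constant $c\neq0$ such that
\begin{equation}\label{E:FE}
Q(T)\,\Psi(T;t,\Phi^*)=c\,T^{4-a}\,Q(1/qT)\,\Psi(1/qT;t,\Phi).
\end{equation}
The same $Q$ and $t$ appear on both sides because each $\Pi_i^\vee$ is the twist of $\Pi_i$ by the inverse of the common central character. The $4$ in the exponent comes from the conductor of $\psi$.

\begin{prop}\label{P:descent}
If $\mathsf s<2(\ell+n)$ with $n\geq1$, then $\Pi_1(\ell)_{\rm gen}$ and $\Pi_2(\ell)_{\rm gen}$ are isomorphic representations of $B_n$. If $\mathsf s<2\ell$, then $\Pi_1(\ell)\cong\Pi_2(\ell)$.
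\end{prop}

\begin{proof}
Suppose that $t_0$ is fixed by $B_i$, where $i\geq1$, and that $\mathsf s<2(\ell+i-1)$. Let $\Phi$ be the characteristic function of $\PP^i\times\RR^\times$. Only $j=0$ and $g\in B_i$ contribute to \eqref{E:series}, so $\Psi(T;t_0,\Phi)$ is a nonzero multiple of $T^{-\ell}$. By \eqref{E:FE} and \eqref{E:artinswan}, the lowest power of $T$ in $\Psi(T;t_0,\Phi^*)$ has exponent
$$
4-a-\deg Q+\ell=\ell-\mathsf s>2-2i-\ell.
$$
On the other hand, up to a nonzero constant,
$$
\Phi^*(x,y)=\bigl(1_{\PP}(x)-q^{-1}1_{\RR}(x)\bigr)\,1_{\PP^{1-i}}(y).
$$
So the function $g\mapsto\Phi^*(\varpi^jg_{21},\varpi^jg_{22})$ on $\K$ vanishes for $j<1-i$, and is $1_{B_i}-q^{-1}1_{B_{i-1}}$ for $j=1-i$. The coefficient of $T^{2-2i-\ell}$ therefore comes from the single term $(k,j)=(-\ell,1-i)$. Its vanishing says that
$$
\vol(B_i)\|t_0\|^2=q^{-1}\vol(B_{i-1})\|t_1\|^2,
$$
where $t_1$ is the orthogonal projection of $t_0$ to $V^{B_{i-1}}$. In particular $t_1\neq0$. If $i\geq2$, then $[B_{i-1}:B_i]=q$, so $\|t_1\|=\|t_0\|$ and $t_0$ is fixed by $B_{i-1}$.

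We now descend from $i=\ell+1$. If $\mathsf s<2(\ell+n)$, we find that $t_0$ is fixed by $B_n$. It then defines a $B_n$-map $\Pi_2(\ell)\to\Pi_1(\ell)$ whose image is $\Pi_1(\ell)_{\rm gen}$ and whose kernel is the orthogonal complement of $\Pi_2(\ell)_{\rm gen}$. If $\mathsf s<2\ell$, the step $i=1$ also applies, and gives $V^\K\neq0$.
\end{proof}

\begin{lem}\label{L:inertial}
If $Q\neq1$, then $\sigma_1$ and $\sigma_2$ are isomorphic on the inertia group. If they are isomorphic on the inertia group, then $\Pi_1(\ell)\cong\Pi_2(\ell)$.
\end{lem}

\begin{proof}
If $Q\neq1$, the two restrictions to inertia share a constituent. They are two-dimensional and have the same determinant, so they are isomorphic. For the second assertion, the cuspidal supports of $\Pi_1$ and $\Pi_2$ agree up to unramified twist. This settles the supercuspidal case. Otherwise both $\Res_\K\Pi_i$ embed in $\Res_\K\Pi$ for a single irreducible principal series $\Pi$, and both $\Pi_i(\ell)$ are isomorphic to $\Pi(\ell)$ by Lemma~\ref{L:generic}.
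\end{proof}

\begin{thm}\label{T:key}
We have $\Pi_1(\ell)\cong\Pi_2(\ell)$ if and only if $a(\Pi_1\times\Pi_2^\vee)\leq2\ell+2$.
\end{thm}

\begin{proof}
Suppose $a\leq2\ell+2$. If $Q\neq1$, apply Lemma~\ref{L:inertial}. If $Q=1$, then $\mathsf s=a-4<2\ell$, and we apply Proposition~\ref{P:descent}.

Conversely, let $t\in V^\K$ correspond to an isomorphism. An isomorphism matches the eigenlines of $N_0$, so $t(y,y)\neq0$ for $y\in\Omega_\ell$. By invariance this value is independent of $y$, whence $\lambda_{-\ell}(t)\neq0$. Let $\Phi$ be the characteristic function of $\RR\times\RR$. By \eqref{E:series}, the Laurent polynomial $P(T)=Q(T)\Psi(T;t,\Phi)$ has lowest exponent $-\ell$. Since $\Phi^*$ is a multiple of the characteristic function of $\PP\times\PP$, equation \eqref{E:FE} becomes
$$
T^2P(T)=c'\,T^{4-a}P(1/qT),\qquad c'\neq0.
$$
The lowest exponent on the left is $2-\ell$, and the highest on the right is $4-a+\ell$. Hence $a\leq2\ell+2$.
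\end{proof}

\section{Restriction to $\K'$, and the branching rules}\label{S:5}

Fix a nontrivial irreducible representation $\pi$ of $G'$ of depth $r$, and a minimal lift $\Pi$. Multiplicity one will come from the uniqueness of Whittaker vectors, as in \cite{PaSi,HV}.

\begin{prop}\label{P:clifford}
Let $\ell\geq r$. Then $\X_\ell(\pi)$ is the group of characters $\chi$ of $\RR^\times$ with $\Pi(\ell)\otimes\chi\cong\Pi(\ell)$. Moreover,
$$
\Res_{\K'}\Pi(\ell)=\bigoplus_{u\in\RR^\times/H_\ell(\pi)}I(\pi,u,\ell),
$$
where the summands are irreducible, pairwise inequivalent, of depth $\ell$ and of equal degree. The summand $I(\pi,u,\ell)$ contains $e_y$ exactly when $\varpi^\ell y\in uH_\ell(\pi)$.
\end{prop}

\begin{proof}
If $\Pi(\ell)\otimes\chi\cong\Pi(\ell)$, then $\sw(\chi)\leq\ell$, and comparing central characters gives $\chi^2=1$. Elements of $\X_\ell(\pi)$ also satisfy $\sw(\chi)\leq\ell$, since otherwise the sum in \eqref{E:Xell} would be $4\sw(\chi)+4$. For such $\chi$ we have $\Pi(\ell)\otimes\chi=(\Pi\otimes\chi)(\ell)$, so Theorem~\ref{T:key} gives the first assertion.

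The abelian group $\K/\K'\cong\RR^\times$ acts on $\End_{\K'}\Pi(\ell)$ by conjugation. By Schur's lemma, this algebra therefore has a basis of invertible operators $A_\chi$, for $\chi\in\X_\ell(\pi)$, satisfying $A_\chi g=\chi(\det g)\,gA_\chi$ for $g\in\K$. Each $A_\chi$ preserves the lines $\C e_y$. Taking $g=\diag(u,1)$, we see that it can be scaled so that
\begin{equation}\label{E:Achi}
A_\chi e_y=\chi(\varpi^\ell y)\,e_y.
\end{equation}
Then $A_\chi A_{\chi'}=A_{\chi\chi'}$, so $\End_{\K'}\Pi(\ell)$ is the group algebra of $\X_\ell(\pi)$. Its joint eigenspaces are thus irreducible and inequivalent. They are indexed by the dual group $\RR^\times/H_\ell(\pi)$ and are permuted transitively by $\K$. Each has depth $\ell$ because it contains some $e_y$.
\end{proof}

\begin{thm}\label{T:branching}
The decomposition of $\Res_{\K'}\pi$ into pairwise inequivalent irreducible representations is
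$$
\Res_{\K'}\pi=\pi^{\K'}\oplus\bigoplus_{\ell\geq r}\ \bigoplus_{u\in W_\ell(\pi)/H_\ell(\pi)}I(\pi,u,\ell),
$$
where $\dim\pi^{\K'}\leq1$. For $\ell>r$ the degree of $I(\pi,u,\ell)$ is $D_\ell/|\X_\ell(\pi)|$.
\end{thm}

\begin{proof}
By Lemma~\ref{L:K} and Proposition~\ref{P:clifford}, $\Res_{\K'}\Pi$ is multiplicity-free, so $\pi$ is the sum of the components it contains. The component $I(\pi,u,\ell)$ is generated by $e_{u\varpi^{-\ell}}$. It lies in $\pi$ exactly when $u\varpi^{-\ell}\in W(\pi)$.
\end{proof}

\begin{cor}\label{C:coincide}
Let $\pi_1,\pi_2$ have depth at most $\ell$. Then $I(\pi_1,u_1,\ell)\cong I(\pi_2,u_2,\ell)$ if and only if $u_1\in u_2H_\ell(\pi_1)$ and there are lifts $\Pi_1,\Pi_2$ with equal central characters and $a(\Pi_1\times\Pi_2^\vee)\leq2\ell+2$.
\end{cor}

\begin{proof}
Two irreducible representations of $\K$ share a $\K'$-constituent exactly when one is a twist of the other. In that case their constituents are matched by the characters $\psi_y$ they contain. So the corollary follows from Theorem~\ref{T:key}, provided that lifts as in the statement may be taken of depth at most $\ell$. To see this, twist both so that $\Pi_1$ is minimal. If $\Pi_2$ then had depth greater than $\ell$, it would be the twist of a minimal lift by a character $\lambda$ with $\sw(\lambda)>\ell$. The conductor would then be $4\sw(\lambda)+4>2\ell+2$.
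\end{proof}

\section{On quadratic twists of the adjoint representation}\label{S:6}

We now compute $\X_\ell(\pi)$. Write $\sigma\otimes\sigma^\vee=\triv\oplus\Ad\sigma$, where $\Ad\sigma$ takes values in $\mathrm{SO}(3,\C)$. A nontrivial finite subgroup of $\mathrm{SO}(3,\C)$ fixes at most a line. So the slopes of $\Ad\sigma$ are $d_0,d_1,d_1$ with $d_0\leq d_1$, and $d_0+2d_1=2r$ by \eqref{E:2r}.

\begin{dfn}
If $d_0<d_1$, write $\Ad\sigma=\kappa\oplus\rho$ with $\kappa$ a character of slope $d_0$. Let $d_*$ be the minimum of $\frac12\sw(\rho\otimes\chi)$ over the characters $\chi$ of $\RR^\times$ with $\chi^2=1$. Let $\chi_*$ attain this minimum, taking $\chi_*=\triv$ if $d_*=d_1$.
\end{dfn}

\begin{thm}\label{T:count}
Let $\ell>r$ and $k=\min\{2(\ell-r),\ \ell-\lfloor d_1\rfloor,\ \lceil\ell/2\rceil\}$. Then $\X_\ell(\pi)$ is generated by
\begin{itemize}
\item the group $\widehat{\cS}_k$ of characters of $\cS_k$;
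\item the restrictions to $\RR^\times$ of the elements of $\X(\Pi)$;
\item the character $\chi_*$, if $d_0<d_1$ and $\ell>d_1+d_*$.
\end{itemize}
The index of $\widehat\cS_k$ in $\X_\ell(\pi)$ is $1$, $2$ or $4$.
\end{thm}

\begin{proof}
For $\chi^2=1$ put $\delta(\chi)=\sw(\sigma\otimes\sigma^\vee\otimes\chi)$. We first claim that
\begin{equation}\label{E:swancriterion}
\chi\in\X_\ell(\pi)\iff\delta(\chi)<2\ell.
\end{equation}
If $\delta(\chi)<2\ell$, then $\sw(\chi)\leq\ell$, and Propositions~\ref{P:descent} and~\ref{P:clifford} give $\chi\in\X_\ell(\pi)$. Conversely, let $\chi\in\X_\ell(\pi)$. If the $L$-factor of $\Pi\times(\Pi\otimes\chi)^\vee$ is trivial, then $\delta(\chi)\leq2\ell-2$ by \eqref{E:artinswan}. If not, then $\delta(\chi)=\delta(\triv)=2r<2\ell$ by Lemma~\ref{L:inertial}. This proves the claim.

For $x\geq0$ let
$$
f(x)=x+\max\{x,d_0\}+2\max\{x,d_1\}=\max\{x+2r,\ 2x+2d_1,\ 4x\}.
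$$
Then $\delta(\chi)\leq f(\sw(\chi))$, with equality unless $\sw(\chi)\in\{d_0,d_1\}$. For integers $x$, we have $f(x)<2\ell$ exactly when $x<k$. Hence $\widehat\cS_k\subset\X_\ell(\pi)$. The restrictions of elements of $\X(\Pi)$ lie in $\X_\ell(\pi)$ by Proposition~\ref{P:clifford}. If $d_0<d_1$ and $d_*<d_1$, then necessarily $\sw(\chi_*)=d_1$, and so $\delta(\chi_*)=2d_1+2d_*$. Thus all the listed characters lie in $\X_\ell(\pi)$.

Now let $\chi\in\X_\ell(\pi)\smallsetminus\widehat\cS_k$. Then $\sw(\chi)>0$ and $\delta(\chi)<2\ell\leq f(\sw(\chi))$, which leaves two cases.

Suppose $\sw(\chi)=d_0$. Then $\Ad\sigma\otimes\chi$ has a slope $x<d_0$, and we claim that its other two slopes equal $d_1$. This is clear if $d_0<d_1$. If $d_0=d_1$ and $\chi$ occurred twice in the restriction of $\Ad\sigma$ to $\mathcal W^{d_0}$, then the third character would be $\chi^{-2}=\triv$. But $\mathcal W^{d_0}$ has no fixed vector, so the claim holds. The part of slope $x$ is therefore $\kappa\chi$ for a character $\kappa\subset\Ad\sigma$. Since $d_0>0$, the representation $\sigma$ is irreducible, and so $\kappa\in\X(\Pi)$. Finally $f(x)=x+d_0+2d_1=\delta(\chi)<2\ell$, so $\kappa\chi$ restricts to an element of $\widehat\cS_k$.

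Suppose $\sw(\chi)=d_1>d_0$. Then $\delta(\chi)=2d_1+\sw(\rho\otimes\chi)<2\ell\leq4d_1$, so $d_*<d_1$ and $\ell>d_1+d_*$. Both $\chi$ and $\chi_*$ occur in the restriction of $\rho$ to $\mathcal W^{d_1}$. This restriction has trivial determinant and both characters are quadratic, so they agree on $\mathcal W^{d_1}$. Thus $\chi\chi_*\in\X_\ell(\pi)$ has slope less than $d_1$. It either lies in $\widehat\cS_k$ or falls under the first case.

We have shown that $\X_\ell(\pi)/\widehat\cS_k$ is a quotient of $\X(\Pi)$ if $d_0=d_1$, and has at most two generators if $d_0<d_1$. This gives the last assertion.
\end{proof}

\begin{rem}\label{R:integral}
Suppose $r\in\Z$. Then $\Pi$ is either not supercuspidal or is fixed by the unramified quadratic twist. So $d_0=0$, $d_1=r$ and $k=\min\{\ell-r,\lceil\ell/2\rceil\}$. The remaining case $\ell=r$ is simpler. We have $\delta(\chi)\geq2r$ for all $\chi$. By \eqref{E:artinswan} and Lemma~\ref{L:inertial}, the group $\X_r(\pi)$ therefore consists of the $\chi$ for which $\sigma\otimes\chi$ and $\sigma$ agree on inertia.
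\end{rem}

\section{Constructing the components}\label{S:7}

Fix $\ell\geq1$, and put $m=\lceil\ell/2\rceil$ and $m'=\ell+1-m$.

\subsection{Representations of $\K$}\label{SS:data}
We use a standard construction of regular representations of $\K$; compare \cite{Sta}. Let $\fA=\left[\begin{smallmatrix}\RR&\PP\\\RR&\RR\end{smallmatrix}\right]$, let $\fP=\left[\begin{smallmatrix}\PP&\PP\\\RR&\PP\end{smallmatrix}\right]$ be its radical, and put $U^j=1+\fP^j$. Then
$$
\fP^\ell=\begin{bmatrix}\PP^m&\PP^{m'}\\\PP^{m'-1}&\PP^m\end{bmatrix},\qquad
\fP^{\ell+1}=\begin{bmatrix}\PP^{m'}&\PP^{m+1}\\\PP^{m}&\PP^{m'}\end{bmatrix}.
$$
The characters of $U^\ell/U^{2\ell}$ are $\vartheta_\beta(1+Y)=\psi(\varpi^{-\ell}\Tr\beta Y)$, for $\beta\in\fP/\fP^{\ell+1}$.

\begin{dfn}
A \emph{datum} is a pair $(\beta,\eta)$, where $\beta\in\fP$ has $\beta_{21}=1$ and $\eta$ is a character of $\Gamma=\RR[\beta]^\times U^\ell$ extending $\vartheta_\beta$.
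\end{dfn}

\begin{lem}\label{L:datum}
Suppose $\Pi$ has depth less than $\ell$ and contains a vector $v\neq0$ on which $\Gamma$ acts by $\eta$. Then $v$ generates $\Pi(\ell)$, and $\Pi(\ell)\cong\Ind_\Gamma^\K\eta$. The space $\Pi(\ell)^{U^{2\ell}}$ is the direct sum of the lines $\C gv$, for $g\in\fA^\times/\Gamma$, and these afford distinct characters of $U^\ell$. Moreover $N\cap\Gamma=N_{m'}$.
\end{lem}

\begin{proof}
Write $E_{ij}$ for the matrix units. Any second row is that of a unique element of $\RR[\beta]$, which gives
$$
\fA=\RR[\beta]\oplus\RR E_{11}\oplus\PP E_{12},\qquad \RR[\beta]+\fP^\ell=\RR[\beta]\oplus\PP^mE_{11}\oplus\PP^{m'}E_{12}.
$$
The second ring is local with residue field $\ff$, has index $q^\ell$ in $\fA$, and has unit group $\Gamma$. Hence $N\cap\Gamma=N_{m'}$, $[\fA^\times:\Gamma]=(q-1)q^{\ell-1}$ and $[\K:\Gamma]=D_\ell$. The commutator $[\beta,xE_{11}+yE_{12}]$ has second row $(x,y)$, so $\Gamma$ is the stabilizer of $\vartheta_\beta$ in $\fA^\times$.

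The vector $v$ is fixed by $U^{2\ell}\supset\K_{\ell+1}$, and $N_\ell$ acts on it by a nontrivial character. So $v\in\Pi(\ell)$, and comparing degrees gives the isomorphism. By Lemma~\ref{L:K}, $\Pi(\ell)^{U^{2\ell}}$ is the sum of the $\K_\ell$-eigenspaces for the strictly lower triangular $b$. Its dimension is $(q-1)q^{\ell-1}$, so the lines $\C gv$ span it.
\end{proof}

We now attach a datum to $\Pi$, whose depth $r$ is less than $\ell$. Since $\RR[\beta]^\times$ fixes $\vartheta_\beta$, it suffices to give a character of $\RR[\beta]^\times$ that agrees with $\vartheta_\beta$ on $\RR[\beta]^\times\cap U^\ell$.

\smallskip
(a) Suppose $\Pi$ is a subquotient of the representation induced from the character $\chi_1\otimes\chi_2$ of the lower triangular subgroup. Choose $b_i\in\PP$ with $\chi_i(1+y)=\psi(\varpi^{-\ell}b_iy)$ for $y\in\PP^m$. Take $\beta=\left[\begin{smallmatrix}b_1&0\\1&b_2\end{smallmatrix}\right]$, and $\eta=\chi_1\otimes\chi_2$ on $\RR[\beta]^\times$.

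(b) Suppose $\Pi$ is supercuspidal of depth zero, with central character $\omega$. Take the datum of (a) for $\chi_1=\omega$ and $\chi_2=\triv$.

(c) Suppose $\Pi$ is minimal and supercuspidal, with $r>0$. By Kutzko's theorem \cite{Kut}, in the form of \cite[\S\S13--15]{BH06}, we have $\Pi=\cInd_\cJ^G\Lambda$ with the following description. There is a matrix $\alpha$ generating a quadratic field $E$, such that $\val(x+y\alpha)=\min\{\val(x),\val(y)-r\}$ for $x,y\in F$. Identify $F^2$ with $E$, and for $t>0$ let $G_t$ be the group of $1+Y$ such that $Y$ raises valuations by at least $t$. Then $\cJ=E^\times G_{r/2}$. The representation $\Lambda$ is a multiple of $1+Y\mapsto\psi(\Tr\alpha Y)$ on $G_{r/2+}$, and a multiple of a character $\theta$ on $\RR^\times(1+\PP_E)$. After conjugation, $\beta=\varpi^\ell\alpha$ is a companion matrix $\left[\begin{smallmatrix}0&*\\1&*\end{smallmatrix}\right]$. It lies in $\fP$ because $\ell>r$. Take $\eta=\theta$ on $\RR[\beta]^\times$.

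\begin{prop}\label{P:data}
In each case $(\beta,\eta)$ is a datum, and $\Pi(\ell)\cong\Ind_\Gamma^\K\eta$.
\end{prop}

\begin{proof}
In case (a), $\vartheta_\beta$ agrees with $\chi_1\otimes\chi_2$ on the lower triangular matrices in $U^\ell$. So $\eta$ is well defined and agrees with $\chi_1\otimes\chi_2$ on the lower triangular matrices in $\Gamma$. By Mackey theory it occurs in the induced representation. As it is nontrivial on $N_\ell$, it occurs in $\Pi$, and Lemma~\ref{L:datum} applies. Case (b) follows from case (a) and Proposition~\ref{P:descent}, with $\mathsf s=0$.

In case (c), it suffices to find a nonzero vector of $\Lambda$ on which $U^\ell\cap\cJ$ acts by $\vartheta_\beta$. Indeed, $\eta$ is then well defined, and $\Gamma\cap\cJ=\RR[\beta]^\times(U^\ell\cap\cJ)$ acts on that vector by $\eta$. So $\eta$ occurs in $\Pi$ by Mackey theory.

Put $h=\ell-r\geq\frac12$, and identify the standard basis of $F^2$ with the basis $1,\beta$ of $E$. Then $1+Y\in G_t$ exactly when the four numbers
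$$
\val(Y_{11}),\qquad\val(Y_{22}),\qquad\val(Y_{21})+h,\qquad\val(Y_{12})-h
$$
are at least $t$. For $g=1+Y\in U^\ell$, the first three are at least $\ell/2>r/2$. Suppose also that $g=\epsilon g'$ with $\epsilon\in E^\times$ and $g'\in G_{r/2}$. Applying both sides to $1\in E$ gives $\val(\epsilon-1)\geq r/2$, and so $g\in G_{r/2}$. Therefore
$$
U^\ell\cap\cJ\subset C:=(N\cap G_{r/2})\,G_{r/2+}.
$$
Unless $r$ is an even integer, $C=G_{r/2+}$ and we are done. If $r$ is even, then $C/G_{r+}$ is abelian. The formula $1+Y\mapsto\psi(\Tr\alpha Y)$ defines one of the $q$ characters of $C$ that extend the given character of $G_{r/2+}$. For $z\in\PP^{r/2}$, conjugation by $\diag(1+z,1)\in\cJ$ multiplies this character by $1+Y\mapsto\psi(\varpi^{-\ell}zY_{12})$, where $Y_{12}\in\PP^{\ell-r/2}$. So the $q$ extensions are conjugate under $\cJ$, and all of them occur in $\Lambda$.
\end{proof}

\subsection{Representations of $\K'$}
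Let $\Pi$ again be a minimal lift of $\pi$, with $r<\ell$, and let $(\beta,\eta)$ be its datum. Each $\chi\in\X_\ell(\pi)$ is trivial on $1+\PP^\ell$, because adding a nonzero scalar to a nilpotent matrix destroys nilpotence. So there is a unique $x_\chi\in\PP/\PP^{m'}$ such that
$$
\chi(1+y)=\psi(\varpi^{-\ell}x_\chi y)\qquad(y\in\PP^m).
$$
Let $\mathcal A\subset\PP$ be the additive group that is the union of the cosets $x_\chi$. We enlarge $\Gamma'$ by the matrices $n(x)$ with $x\in\mathcal A$. Such unipotent elements, subject to congruences like \eqref{E:congruences} below, already appear in \cite{HS}. Here Theorem~\ref{T:count} specifies which of them are needed for a given $\pi$.

\begin{thm}\label{T:induced}
The set $\Gamma^\sharp=n(\mathcal A)\Gamma'$ is a group, and $\eta^\sharp(n(x)\gamma)=\psi(\varpi^{-\ell}x)\eta(\gamma)$ is a character of it. We have
$$
I(\pi,1,\ell)\cong\Ind_{\Gamma^\sharp}^{\K'}\eta^\sharp,
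$$
and $I(\pi,u,\ell)$ is the conjugate of this representation by $\diag(1,u)$.
\end{thm}

\begin{proof}
Let $v$ be as in Lemma~\ref{L:datum}. Let $\chi\in\X_\ell(\pi)$, and let $x$ represent $x_\chi$. For $Y\in\fP^\ell$ we have $\det Y\in\PP^\ell$, so $\chi\circ\det=\vartheta_x$ on $U^\ell$. Thus $U^\ell$ acts on $A_\chi v$ by $\vartheta_{\beta+x}$. By Lemma~\ref{L:datum}, $\beta+x$ is $\fA^\times$-conjugate to $\beta$ modulo $\fP^{\ell+1}$. Taking traces and determinants gives
\begin{equation}\label{E:congruences}
2x\in\PP^{m'},\qquad x^2+x\Tr\beta\in\PP^{m+1}.
\end{equation}
It follows that
$$
n(x)\beta\,n(-x)-(\beta+x)=\begin{bmatrix}0&x^2+x\Tr\beta-2x(x+\beta_{11})\\0&-2x\end{bmatrix}\in\fP^{\ell+1}.
$$
By Lemma~\ref{L:datum} again,
\begin{equation}\label{E:lines}
\C\,n(x)v=\C\,A_\chi v.
\end{equation}
The lines $\C v$ and $\C A_\chi v$ both have stabilizer $\Gamma$ in $\fA^\times$, so $n(x)$ normalizes $\Gamma$. Hence $\Gamma^\sharp$ is a group, and $[\Gamma^\sharp:\Gamma']=[\mathcal A:\PP^{m'}]$.

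If $x_\chi=0$, then \eqref{E:lines} shows that $\chi$ is trivial on $\det\Gamma$. Conversely, a character trivial on $\det\Gamma$ fixes $\Ind_\Gamma^\K\eta$, so it lies in $\X_\ell(\pi)$, and it has $x_\chi=0$. Therefore $|\X_\ell(\pi)|=[\RR^\times:\det\Gamma][\mathcal A:\PP^{m'}]$. Since $[\K':\Gamma']=D_\ell/[\RR^\times:\det\Gamma]$, we obtain
\begin{equation}\label{E:index}
[\K':\Gamma^\sharp]=D_\ell/|\X_\ell(\pi)|=\deg I(\pi,1,\ell).
\end{equation}

Let $v_1\in I(\pi,1,\ell)$ be the average of the $A_\chi v$. The $N_0$-module generated by $v$ is induced from the restriction of $\psi_{\varpi^{-\ell}}$ to $N_{m'}$. It thus contains $\psi_{\varpi^{-\ell}}$, so $v(\varpi^{-\ell})\neq0$. By \eqref{E:Achi}, $v_1(\varpi^{-\ell})=v(\varpi^{-\ell})$. The group $\Gamma'$ acts on $v_1$ by $\eta$. By \eqref{E:lines}, each $n(x)$ with $x\in\mathcal A$ acts on $v_1$ by a scalar, and evaluating at $\varpi^{-\ell}$ shows that this scalar is $\psi(\varpi^{-\ell}x)$. So $\eta^\sharp$ is a character occurring in $I(\pi,1,\ell)$, and \eqref{E:index} gives the isomorphism. Finally, $\diag(1,u)$ carries $\C e_y$ to $\C e_{uy}$.
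\end{proof}

\section{Some applications}\label{S:8}

\subsection{Components arising from nilpotent orbits}
Let $\zeta$ be a character of $\RR^\times$. Let $\Pi_\zeta$ be the principal series induced from $\zeta\otimes\triv$, where we choose the extension of $\zeta$ to $F^\times$ so that $\Pi_\zeta$ is irreducible.

Suppose $\sw(\zeta)<m$. In case (a) of Section~\ref{SS:data} we may then take the nilpotent matrix $\beta=\left[\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right]$, for which $\eta(g)=\zeta(g_{11})\psi(\varpi^{-\ell}g_{12}/g_{11})$. Thus $\Pi_\zeta(\ell)$ is the representation $J(\zeta,\ell)$ of \cite[\S7.2]{KN}. Theorem~\ref{T:count} gives $\X_\ell=\widehat\cS_m$, so $\Gamma^\sharp=\Gamma'$. The $\K'$-components of $J(\zeta,\ell)$ are therefore the representations $I(\zeta,u,\ell)$, $u\in\cS_m$, defined there.

\begin{thm}\label{T:nilpotent}
Let $\pi$ have depth $r$, and let $\omega$ be the restriction to $\RR^\times$ of the central character of a minimal lift. If $\ell>2r$, then $I(\pi,u,\ell)\cong I(\omega,u,\ell)$. If $\max\{r,1\}\leq\ell\leq2r$, then $I(\pi,u,\ell)$ is not isomorphic to any $I(\zeta,u',\ell)$.
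\end{thm}

\begin{proof}
Suppose $\ell>2r$. Then $\sw(\omega)\leq r<m$, and the Swan conductor of the pair $\Pi,\Pi_\omega$ is at most $4r<2\ell$. So $\Pi(\ell)\cong J(\omega,\ell)$ by Proposition~\ref{P:descent}.

Conversely, suppose $I(\pi,u,\ell)\cong I(\zeta,u',\ell)$. By Corollary~\ref{C:coincide}, there is a lift $\Pi_1$ of $\pi$ with central character $\zeta$ such that
$$
2a(\Pi_1)=a(\Pi_1)+a(\Pi_1\otimes\zeta^{-1})=a(\Pi_1\times\Pi_\zeta^\vee)\leq2\ell+2.
$$
Let $r_1\geq r$ be its depth. If $r_1\leq\sw(\zeta)$, then $2r_1<\ell$. Otherwise both slopes of $\sigma_1$ equal $r_1>0$, so $2r_1+2=a(\Pi_1)\leq\ell+1$. In either case $\ell>2r$.
\end{proof}

For supercuspidal $\pi$ of depth zero, $W(\pi)$ is the set of elements of $F^\times$ whose valuation has a given parity. Moreover $I(\omega,u,\ell)=I(\triv,u,\ell)$, since $g_{11}\in1+\PP$ for $g\in\Gamma'$. So Theorems~\ref{T:branching} and~\ref{T:nilpotent} recover \cite[Theorem 1.1]{KN}.

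\subsection{The local character expansion and its domain}
For a representation $V$ of $\K'$, let $V[\ell]$ be the sum of its irreducible components of depth $\ell$. For $\ell\geq n\geq1$ this is the $\K'_n$-stable complement of $V^{\K'_\ell}$ in $V^{\K'_{\ell+1}}$. So an integral combination $\sum c_jV_j$ of admissible representations is a multiple of $\triv$ on $\K'_n$ if and only if $\sum c_jV_j[\ell]$ vanishes on $\K'_n$ for all $\ell\geq n$.

\begin{lem}\label{L:local}
Let $1\leq n\leq\ell$. Let $\Pi_j$ be finitely many representations of depth less than $n$, and let $M_j\subset\Pi_j(\ell)$ be $\K'$-subrepresentations. Let $c_j$ be integers such that $\sum_{j:\,e_y\in M_j}c_j=0$ for every $y\in\Omega_\ell$. Then $\sum_jc_j\Res_{\K'_n}M_j=0$.
\end{lem}

\begin{proof}
We first show that if $\Pi$ has depth $r<n$, then $\Pi(\ell)_{\rm gen}\cong J(\triv,\ell)_{\rm gen}$ as representations of $N_0\K_n$. Let $\omega$ be the central character of $\Pi$ on $\RR^\times$. Since $4r<2(\ell+n)$, Proposition~\ref{P:descent} lets us replace $\Pi$ by $\Pi_\omega$. Realize $\Res_\K\Pi_\omega$ by right translation on the functions $f$ of a primitive row vector in $\RR^2$ that satisfy $f(zv)=\omega(z)f(v)$. For $y\in\Omega_\ell$, the $\psi_y$-eigenline of $\Pi_\omega(\ell)$ is spanned by the function $\omega(v_1)\psi(yv_2/v_1)$, supported where $v_1\in\RR^\times$. On functions with this support, division by $\omega(v_1)$ commutes with $N_0\K_n$, because $\omega$ is trivial on $1+\PP^n$. This gives the isomorphism.

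It carries $(M_j)_{\rm gen}$ to the span in $J(\triv,\ell)$ of the $e_y$ with the same indices $y$. The $e_y$ are orthogonal, so the subsets of $\Omega_\ell$ whose span is $\K'_n$-stable form a Boolean algebra. Decomposing into its atoms, we find that $\sum c_j(M_j)_{\rm gen}$ vanishes on $\K'_n$.

For a line $L\subset\ff^2$, let $M_{j,L}$ be the sum of the $\K'_\ell$-eigenspaces of $M_j$ for the nilpotent matrices with kernel $L$. Distinct nilpotent matrices never differ by a scalar, so $M_j=\bigoplus_LM_{j,L}$. These summands are $\K'_n$-stable and are permuted transitively by $\K'$. All but one of them lie in $(M_j)_{\rm gen}$. Since $\K'_\ell\subset\K'_n$, we conclude that $\sum c_jM_{j,L}$ vanishes on $\K'_n$ for one line $L$. By conjugation it does so for every $L$.
\end{proof}

\begin{cor}\label{C:relations}
Let $\pi_j$ be finitely many nontrivial irreducible representations of $G'$, all of depth less than the integer $n$, and let $c_j\in\Z$. The following are equivalent:
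\begin{enumerate}
\item $\sum c_j\pi_j$ is a multiple of $\triv$ on some compact open subgroup;
\item $\sum c_j1_{W(\pi_j)}=0$;
\item $\sum c_j\pi_j$ is a multiple of $\triv$ on $\K'_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{L:local} shows that (2) implies (3), which implies (1). Suppose (1) holds on $\K'_h$. For large $\ell$, each $W(\pi_j)$ is stable under $1+\PP^{\ell+1-h}$. For $y\in\Omega_\ell$, the character $\psi_y$ of $N_h$ then has multiplicity $q^h1_{W(\pi_j)}(y)$ in $\pi_j[\ell]$. So (2) holds at all $y$ of sufficiently negative valuation. It therefore holds everywhere, as the $W(\pi_j)$ are stable under $\varpi^2$.
\end{proof}

Let $\cO_y$ be the $G'$-orbit of $\left[\begin{smallmatrix}0&0\\y&0\end{smallmatrix}\right]$. The nonzero nilpotent orbits are thereby indexed by $F^\times/(F^\times)^2$. As in \cite[\S8.2]{KN}, let $\tau(\cO)$ be the sum of the $I(\triv,u,\ell)$ over the pairs $(u,\ell)\in\cS\times\Z_{>0}$ with $\cO_{u\varpi^{-\ell}}=\cO$.

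\begin{dfn}
Put $\WF(\pi)=\{\cO_y\mid y\in W(\pi)\}$ and $\tau(\pi)=\bigoplus_{\ell\geq1}\bigoplus_uI(\triv,u,\ell)$, where $u$ runs over the image of $W_\ell(\pi)$ in $\cS_{\lceil\ell/2\rceil}$. If $\car(F)=0$, put also $\tilde\tau(\pi)=\bigoplus_{\cO\in\WF(\pi)}\tau(\cO)$.
\end{dfn}

Recall that $\nu=\nu(\pi)$ is the largest value of $\sw$ on $\X(\Pi)$. Recall also that $i=i(\pi)$ is $1$ if $W_\ell(\pi)$ is empty for even $\ell$, and is $0$ otherwise.

\begin{thm}\label{T:LCE}
Let $\pi$ be a nontrivial irreducible representation of $G'$ of depth $r$, and let $n\geq1$.
\begin{enumerate}
\item The difference $\pi-\tau(\pi)$ is a multiple of $\triv$ on $\K'_n$ if and only if $n>\max\{r,2\nu-i\}$.
\item If $\car(F)=0$, then $\pi-\tilde\tau(\pi)$ is a multiple of $\triv$ on $\K'_n$ if and only if $n>\max\{r,4e-i\}$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\tau$, $\tilde\tau$ and $W_\ell$ without reference to $\pi$. Let $H\subset\RR^\times$ be the common kernel of the restrictions of $\X(\Pi)$. Let $\ell\geq1$. If $W_\ell$ is empty, then $\pi[\ell]$, $\tau[\ell]$ and $\tilde\tau[\ell]$ are all zero. Otherwise $W_\ell$ is a coset of $H$, and for $\ell>r$ we have
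\begin{equation}\label{E:dims}
\dim\pi[\ell]=\frac{D_\ell}{[\RR^\times:H]},\qquad
\dim\tau[\ell]=\frac{D_\ell}{[\RR^\times:H(1+\PP^m)]},\qquad
\dim\tilde\tau[\ell]=\frac{|\cS|}{|\cS_m|}\dim\pi[\ell].
\end{equation}

Assume the inequality in (1), and let $\ell\geq n$ with $W_\ell\neq\emptyset$. Then $\ell>2\nu$, so $1+\PP^m\subset H$. Hence $\pi[\ell]\subset\Pi(\ell)$ and $\tau[\ell]\subset J(\triv,\ell)$ contain the same $e_y$, and they agree on $\K'_n$ by Lemma~\ref{L:local}. The inequality in (2) implies that in (1), since $\nu\leq2e$. It also forces $\ell>4e$, so that $\cS_m=\cS$ and $\tilde\tau[\ell]=\tau[\ell]$. This proves sufficiency.

For necessity, we first show that both expansions fail on $\K'_n$ when $n=\lfloor r\rfloor\geq1$, and hence on all larger congruence subgroups. We use only that $\tau[\ell]$ is a sum of representations $I(\triv,u,\ell)$ and is nonzero when $W_\ell\neq\emptyset$. So the argument applies equally to $\tilde\tau$.

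Suppose $W_n\neq\emptyset$. Then $\tau[n]$ contains a character of $\K'_n$ given by a nilpotent matrix. But $\pi[n]$ does not: it is zero if $r\notin\Z$, and otherwise Lemma~\ref{L:K}(2) applies.

Suppose $W_n=\emptyset$. Then $\X(\Pi)$ contains the unramified quadratic character. So $\sigma$ is a sum of characters over the unramified quadratic extension, and $r=n$ is an integer. In characteristic two, a traceless matrix in $M_2(\ff)$ is scalar plus nilpotent. By Lemma~\ref{L:K}(2), the central character $\omega$ of $\Pi$ is therefore nontrivial on $1+\PP^r$. Choose $z\in1+\PP^r$ with $\omega(z)\neq1$, and put $\ell=r+1$, so that $W_\ell\neq\emptyset$. Since $z^2\in1+\PP^\ell$, the element $g=\diag(z,z^{-1})\in\K'_r$ lies in $zU^{2\ell}$. In both $\Pi(\ell)$ and $J(\triv,\ell)$, the groups $U^{2\ell}$ and $(U^{2\ell})'\subset\K'_r$ have the same fixed space, namely the sum of the $\K_\ell$-eigenspaces for strictly lower triangular matrices. This space meets every $\K'$-component nontrivially. Thus $g$ acts by $\omega(z)\neq1$ on the nonzero space of $(U^{2\ell})'$-fixed vectors in $\pi[\ell]$, and trivially on the corresponding space in $\tau[\ell]$. So $\pi[\ell]$ and $\tau[\ell]$ differ on $\K'_r$.

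It remains to treat $n>r$. If $n\leq2\nu-i$, take $\ell=2\nu-i$. Then $W_\ell\neq\emptyset$ and $m=\nu$, so $1+\PP^m\not\subset H$, and \eqref{E:dims} gives $\dim\tau[\ell]\neq\dim\pi[\ell]$. If $\car(F)=0$ and $n\leq4e-i$, take $\ell=4e-i$. Then $W_\ell\neq\emptyset$ and $\cS_m\neq\cS$, so $\dim\tilde\tau[\ell]\neq\dim\pi[\ell]$.
\end{proof}

For supercuspidal $\pi$ of depth zero, part (2) with $n=4e+1$ is \cite[Theorem 1.2]{KN}. That value is optimal for the representations induced from $\K'$. For those induced from the other maximal compact subgroup we have $i=1$, and it can be lowered to $4e$.

\subsection{Explicit results for exceptional representations}
Suppose $\pi$ is exceptional, that is, $\Pi$ is supercuspidal and $\X(\Pi)$ is trivial. Then $W(\pi)=F^\times$ and $r\notin\Z$. The representation $\Ad\sigma$ is irreducible, so $d_0=d_1=2r/3$. The number $\ell-d_1$ is a convex combination of $2(\ell-r)$ and $\ell/2$, so the middle term in the minimum of Theorem~\ref{T:count} may be dropped. We obtain
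$$
\Res_{\K'}\pi=\bigoplus_{\ell>r}\ \bigoplus_{u\in\cS_{k(\ell)}}I(\pi,u,\ell),\qquad k(\ell)=\min\{2(\ell-r),\lceil\ell/2\rceil\}.
$$
Here $\nu(\pi)=0$, so the expansion of Theorem~\ref{T:LCE}(1) holds exactly for $n>r$. When $F=\mathbb{Q}_2$, the group $\cS_k$ has order $1$, $2$ or $4$ according as $k=1$, $k=2$ or $k\geq3$. This gives Table~\ref{Table}.

\begin{table}[ht]
\begin{tabular}{|c|ccccc|}
\hline
&$\ell=1$&$\ell=2$&$\ell=3$&$\ell=4$&$\ell\geq5$\\\hline
$r=1/2$&$(1,3)$&$(1,6)$&$(2,6)$&$(2,12)$&$(4,\,3\cdot2^{\ell-3})$\\
$r=3/2$&--&$(1,6)$&$(2,6)$&$(2,12)$&$(4,\,3\cdot2^{\ell-3})$\\
$r=5/2$&--&--&$(1,12)$&$(2,12)$&$(4,\,3\cdot2^{\ell-3})$\\\hline
\end{tabular}
\medskip
\caption{The pairs (number, degree) for the components of depth $\ell$ in an exceptional representation of $\SL(2,\mathbb{Q}_2)$ of depth $r$.}\label{Table}
\end{table}

\end{document}
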